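\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[A short proof of the Mackey criterion]{A short proof of the Mackey criterion for locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bode's Mackey criterion for compactly induced locally analytic representations of $p$-adic groups. The main step is Clifford's theorem for admissible representations, which we obtain from an elementary maximality argument. The proof also removes the uniformity hypotheses and the condition on endomorphisms from the criterion.
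\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Bode}, which carries Mackey theory over to the admissible locally analytic representations of Schneider--Teitelbaum \cite{ST}.

For smooth complex representations, the irreducibility of a compact induction is established in three steps (see \cite[Theorem 11.4]{BH}). One decomposes the induction along double cosets, shows that the pieces are semisimple, and uses the absence of intertwiners to find the inducing representation inside any non-zero subrepresentation. For locally analytic representations, the difficulty lies in the second step. One has to restrict a topologically irreducible representation to an open subgroup of finite index, and it is not obvious that the restriction has any irreducible subrepresentation or quotient at all.

We work in the setting of \cite{Bode}. Thus $L$ is a finite extension of $\mathbb{Q}_p$, the coefficient field $K$ is a complete nonarchimedean extension of $L$, and $G$ is a locally $L$-analytic group with centre $Z_G$. We fix a compact open subgroup $H_0\leq G$ and put $H=H_0Z_G$. As is implicit in \cite{Bode}, we take $G/H$ to be countable. This is needed only for ind-admissibility, whose definition involves a countable limit. We prove the following.

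\begin{thm}\label{IntroThm}
Let $V$ be an admissible locally $L$-analytic $H$-representation over $K$.
\begin{enumerate}[(i)]
\item Mackey decomposition: The $G$-representation $\cind_H^GV$ is ind-admissible, and we have canonically
\begin{equation*}
\Res_H^G\cind_H^GV\cong\bigoplus_{g\in H\backslash G/H}\cind_{H\cap gHg^{-1}}^H\Res_{H\cap gHg^{-1}}^{gHg^{-1}}gV
\end{equation*}
as locally $L$-analytic $H$-representations.
\item Semisimplicity: If $V$ is topologically semisimple over $H_0$, then so is every summand in (i).
\item Mackey irreducibility criterion: If $V$ is topologically irreducible over $H$ and
\begin{equation*}
\Hom_{H\cap gHg^{-1}}(V,gV)=0\quad\text{for all } g\in G,\ g\notin H,
\end{equation*}
then $\cind_H^GV$ is topologically irreducible over $G$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{Bode}, the same conclusions are reached under stronger assumptions. There the dual $V'$ has to be uniformly semisimple over the distribution algebra $D(H_0)$ in (ii). In (iii) it has to be uniformly simple over $D(H_0)$, and $\End_H(V)=K$ is required as well. We recover that formulation in Corollary \ref{uniform}.

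Uniformity allows Bode to treat the restriction problem on the Banach completions of the distribution algebra. He describes these as crossed products following \cite{Ardakov}, proves a restriction theorem with a length bound at each radius, and returns to the Fr\'echet level by a finite length criterion from \cite{Reichardt}. Irreducibility is then proved for the dual of $\cind_H^GV$, by a limit argument with pro-coadmissible modules.

We need none of these steps. Given a topologically irreducible representation and an open normal subgroup $N$ of finite index, we choose a non-zero closed $N$-stable subspace with as many linearly independent translates as possible. Such a subspace is automatically topologically irreducible over $N$, and its translates span (Proposition \ref{Clifford}). In particular, topological semisimplicity is always preserved by restriction to an open subgroup of finite index, a point left open at the beginning of \cite[section 3]{Bode}. For (iii) we stay with $\cind_H^GV$ itself. Each of its vectors is supported on finitely many cosets, so no limit has to be taken.

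Several of the ideas have earlier sources. Proposition \ref{Clifford} is a version of Clifford's theorem \cite{Clifford}. Fisher \cite{Fisher} and Grzeszczuk--Puczy\l owski \cite{GP} showed that a modular lattice with a finite group action inherits finiteness conditions from its fixed lattice. We do not use their results, but our argument is in the spirit of the Goldie dimension methods of that subject, and we claim no novelty for the abstract principle. The remaining steps are modelled on the smooth case \cite[Lemma 2.7, Theorem 11.4]{BH}. Averaging and passing to a common open subgroup are also used in \cite[Propositions 3.7.(i) and 3.8]{Bode}, and part (i) goes back to Bode's appendix to \cite{Orlik} (Lemmas A.19 and A.20).

Section 2 lists the basic facts which we use and proves (i). Section 3 contains Clifford's theorem and the proof of (ii), and section 4 the proof of (iii). Section 5 gives a small example with $\End_H(V)\neq K$.

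\section{Admissible representations and the Mackey decomposition}

All representations are locally $L$-analytic, and all morphisms between them are continuous. For a locally $L$-analytic group $\Gamma$, we write $D(\Gamma)$ for its distribution algebra over $K$. We use the following basic properties of admissible representations (see \cite[section 6]{ST}, in particular Theorem 6.3 and Proposition 6.4).
\begin{enumerate}
\item[(A1)] The functor $E\mapsto E'$ is an anti-equivalence between the abelian categories of admissible $\Gamma$-representations and of coadmissible $D(\Gamma)$-modules.
\item[(A2)] Admissibility can be tested on any open subgroup. It passes to finite direct sums and to closed subrepresentations.
\item[(A3)] A morphism of admissible representations is strict and has closed image.
\end{enumerate}
In \cite{ST} these are stated for discretely valued $K$. For general $K$ we take the foundations in the same form as \cite[section 2]{Bode}: the theory of coadmissible modules in \cite[section 3]{ST} allows any complete field, and the duality involves only spaces of countable type, for which the Hahn--Banach theorem is available \cite[section 4.2]{PGS}.

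If $W_1,\dots,W_n$ are closed subrepresentations of an admissible representation $E$, then (A3) applies to the addition map $\bigoplus W_i\to E$. This gives:
\begin{enumerate}
\item[(A4)] The sum $W_1+\dots+W_n$ is closed in $E$. If it is direct algebraically, then it is direct topologically.
\end{enumerate}

\begin{defn}
A representation on a space of compact type is \textbf{ind-admissible} if, over a compact open subgroup, it is the strict inductive limit of a sequence of admissible subrepresentations.
\end{defn}

From now on, $V$ is an admissible $H$-representation and $X=\cind_H^GV$. So $X$ consists of the functions $f\colon G\to V$ which satisfy $f(gh)=h^{-1}f(g)$ for $h\in H$ and are supported on finitely many cosets $gH$, and $G$ acts by left translation. We identify $V$ with the functions supported on $H$. Then
\begin{equation*}
X=\bigoplus_{gH\in G/H}gV,
\end{equation*}
with the locally convex direct sum topology. The summand $gV$ is the conjugate of $V$ by $g$, an admissible representation of $gHg^{-1}$. This group permutes the other summands, so the continuous projection
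\begin{equation*}
\pr_g\colon X\to gV
\end{equation*}
is $gHg^{-1}$-equivariant. For a finite subset $F\subseteq G/H$ and $J\in\{H_0,H\}$, put
\begin{equation*}
X_F=\bigoplus_{gH\in F}gV,\qquad J(F)=J\cap\bigcap_{gH\in F}gJg^{-1}.
\end{equation*}
The group $J(F)$ is open, and it has finite index in $J$ and in each of these conjugates $gJg^{-1}$. For $J=H_0$ this follows from compactness. For $J=H$ it follows from compactness modulo $Z_G$, since $Z_G\subseteq H(F)$.

By (A2), $X_F$ is an admissible representation of $H(F)$. As every vector lies in some $X_F$ and $G$ acts by topological automorphisms, $X$ is a locally analytic $G$-representation. If $F$ is $H$-stable, then $X_F$ is an admissible $H$-representation, again by (A2). Finally, the $H$-orbits in $G/H$ are finite, because the stabilizer $H\cap gHg^{-1}$ of $gH$ has finite index in $H$.

\begin{prop}\label{decomposition}
Mackey decomposition: We have $X=\bigoplus_FX_F$, where $F$ runs through the $H$-orbits in $G/H$. For $F=HgH/H$ there is a canonical isomorphism of $H$-representations
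\begin{equation*}
\cind_{H\cap gHg^{-1}}^H\Res_{H\cap gHg^{-1}}^{gHg^{-1}}gV\cong X_F.
\end{equation*}
Moreover, $X$ is ind-admissible.
\end{prop}
\begin{proof}
The first claim is a regrouping of a locally convex direct sum. The isomorphism is
\begin{equation*}
\varphi\mapsto\sum_{h\in H/(H\cap gHg^{-1})}h\varphi(h).
\end{equation*}
This map is independent of the representatives and $H$-equivariant. It identifies the functions supported on the coset of $h$ with $hgV$ topologically, and the cosets $hgH$ run through $F$ exactly once.

Thus $X$ is a countable direct sum of admissible $H_0$-representations. It is therefore of compact type \cite[Proposition 1.2.(ii)]{STdist}, and it is the strict inductive limit of its partial sums.
\end{proof}

This proves Theorem \ref{IntroThm}.(i).

\section{Semisimplicity}

In this section, $\Gamma$ is a locally $L$-analytic group, not necessarily compact.

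\begin{defn}
A representation is \textbf{topologically irreducible} if it is non-zero and has no closed subrepresentations besides $0$ and itself. An admissible representation is \textbf{topologically semisimple} if it is a finite direct sum of topologically irreducible closed subrepresentations.
\end{defn}

We first recall the usual description of semisimple objects in an abelian category. Together with (A1), it shows that our definition is dual to the one for modules in \cite[Definition 3.2]{Bode}. Length always refers to chains of closed subrepresentations.

\begin{lem}\label{projectors}
An admissible representation $E$ is topologically semisimple if and only if it has finite length and every closed subrepresentation is the image of a continuous equivariant projector on $E$. These conditions pass to closed subrepresentations.
\end{lem}
\begin{proof}
Let $E=\bigoplus_{i=1}^nE_i$ with each $E_i$ topologically irreducible, so that $E$ has length $n$. Given a closed subrepresentation $W$, let $C$ be a sum of some of the $E_i$ which is maximal subject to $W\cap C=0$. Then $W\oplus C$ is closed by (A4) and meets every $E_i$ non-trivially. Hence $E=W\oplus C$, and the projector onto $W$ is continuous by (A4).

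The second condition passes to closed subrepresentations by restricting projectors. It therefore implies the first, by induction on the length.
\end{proof}

The next result is the main step. Note that we do not know in advance that the restriction to $N$ satisfies any chain condition.

\begin{prop}\label{Clifford}
Clifford's theorem: Let $N\leq\Gamma$ be an open normal subgroup of finite index, and let $E$ be a topologically irreducible admissible $\Gamma$-representation. Then $E$ is topologically semisimple over $N$, of length at most $[\Gamma:N]$.
\end{prop}
\begin{proof}
As $N$ is normal, $\Gamma$ permutes the closed $N$-subrepresentations of $E$. Consider all tuples $(W;g_1,\dots,g_n)$ in which $W\subseteq E$ is a non-zero closed $N$-subrepresentation, $g_i\in\Gamma$, and the sum
\begin{equation*}
S=g_1W+\dots+g_nW
\end{equation*}
is direct. One such tuple is $(E;1)$. We always have $n\leq[\Gamma:N]$, since the $g_i$ must lie in different cosets of $N$. Take any tuple for which $n$ is as large as possible. By (A4), $S$ is a closed $N$-subrepresentation.

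We claim that $S=E$. For every non-zero closed $N$-subrepresentation $U\subseteq W$ and every $g\in\Gamma$, we have
\begin{equation*}
U\cap g^{-1}S\neq0.
\end{equation*}
Indeed, otherwise $gU\cap S=0$, and $gU+g_1U+\dots+g_nU$ would be a direct sum with $n+1$ terms. We may therefore start from $U=W$ and intersect with the finitely many $\Gamma$-translates of $S$ one after another, without ever reaching zero. So $\bigcap_{g\in\Gamma}g^{-1}S$ is non-zero. It is closed and $\Gamma$-stable, hence equal to $E$. This proves the claim.

Now let $U\subseteq W$ be any non-zero closed $N$-subrepresentation. The tuple $(U;g_1,\dots,g_n)$ also attains the maximum, so the claim applies to it as well:
\begin{equation*}
g_1U\oplus\dots\oplus g_nU=E=g_1W\oplus\dots\oplus g_nW.
\end{equation*}
This forces $U=W$. Thus $W$ is topologically irreducible over $N$, and so is each $g_iW$.
\end{proof}

\begin{cor}\label{restriction}
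Let $\Delta\leq\Gamma$ be an open subgroup of finite index. An admissible $\Gamma$-representation $E$ is topologically semisimple over $\Gamma$ if and only if it is so over $\Delta$.
\end{cor}
\begin{proof}
Suppose that $E$ is topologically semisimple over $\Delta$. Then it has finite length over $\Delta$, and hence over $\Gamma$. Let $W$ be a closed $\Gamma$-subrepresentation. Lemma \ref{projectors} provides a continuous $\Delta$-equivariant projector $\pi$ onto $W$, and Maschke's average
\begin{equation*}
\frac{1}{[\Gamma:\Delta]}\sum_{g\in\Gamma/\Delta}g\pi g^{-1}
\end{equation*}
is a continuous $\Gamma$-equivariant projector onto $W$. By the same lemma, $E$ is topologically semisimple over $\Gamma$.

Conversely, suppose that $E$ is topologically semisimple over $\Gamma$. Applying Proposition \ref{Clifford} to its summands shows that it is so over $N=\bigcap_{g\in\Gamma/\Delta}g\Delta g^{-1}$. Now apply the first part to $N\leq\Delta$.
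\end{proof}

\begin{prop}\label{summands}
Semisimplicity: Let $J\in\{H_0,H\}$, and let $F\subseteq G/H$ be finite and $H$-stable. If $V$ is topologically semisimple over $J$, then so is $X_F$.
\end{prop}
\begin{proof}
For $gH\in F$, the conjugate $gV$ is topologically semisimple over $gJg^{-1}$, and hence over $J(F)$ by Corollary \ref{restriction}. So the finite direct sum $X_F$ is topologically semisimple over $J(F)$, and hence over $J$ by the other direction of that corollary.
\end{proof}

Taking $J=H_0$ and $F=HgH/H$ gives Theorem \ref{IntroThm}.(ii).

\section{The irreducibility criterion}

The case $J=H$ of Proposition \ref{summands} now yields Theorem \ref{IntroThm}.(iii).

\begin{thm}[Mackey irreducibility criterion]\label{criterion}
Let $V$ be a topologically irreducible admissible $H$-representation with $\Hom_{H\cap gHg^{-1}}(V,gV)=0$ for all $g\notin H$. Then $X=\cind_H^GV$ is topologically irreducible.
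\end{thm}
\begin{proof}
Let $Y\subseteq X$ be a non-zero closed $G$-subrepresentation. Translating a non-zero vector, we find $y\in Y$ with $\pr_1(y)\neq0$. Choose a finite $H$-stable set $F\subseteq G/H$ with $y\in X_F$.

By Proposition \ref{summands} and Lemma \ref{projectors}, the closed $H$-subrepresentation $Y\cap X_F$ of $X_F$ is topologically semisimple. It contains $y$, so it has a topologically irreducible summand $U$ with $\pr_1(U)\neq0$. As $U$ and $V$ are both topologically irreducible, (A3) shows that $\pr_1\colon U\to V$ is an isomorphism. Let $s\colon V\to U$ be its inverse. For $g\notin H$ we have
\begin{equation*}
\pr_g\circ\,s\in\Hom_{H\cap gHg^{-1}}(V,gV)=0.
\end{equation*}
So the elements of $U$ are supported on $H$, and $U=\pr_1(U)=V$. Thus $Y$ contains $V$, and therefore $\sum_{g\in G}gV=X$.
\end{proof}

It remains to translate the hypotheses of \cite{Bode}. Fix a Fr\'echet--Stein presentation $D(H_0)\cong\varprojlim A_n$. A coadmissible $D(H_0)$-module $M$ is \textbf{uniformly simple} if the $A_n$-module $A_n\otimes_{D(H_0)}M$ is simple for all large $n$. It is \textbf{uniformly semisimple} if it is a finite direct sum of such modules. Together with Proposition \ref{decomposition}, the following gives all of \cite[Theorem 1.1]{Bode}.

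\begin{cor}\label{uniform}
Let $V$ be an admissible $H$-representation and $M=V'$.
\begin{enumerate}[(i)]
\item If $M$ is uniformly semisimple over $D(H_0)$, then every summand in the Mackey decomposition is topologically semisimple over $H_0$.
\item If $M$ is uniformly simple over $D(H_0)$ and $\Hom_{D(H\cap gHg^{-1})}(gM,M)=0$ for all $g\notin H$, then $\cind_H^GV$ is topologically irreducible and ind-admissible.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Lemma 3.9]{ST}, a coadmissible module is simple as soon as its base change to $A_n$ is simple for infinitely many $n$. So (A1) shows that in (i), $V$ is topologically semisimple over $H_0$, and Proposition \ref{summands} applies.

In (ii), $V$ is likewise topologically irreducible over $H_0$, and hence over $H$. The conjugate module $gM$ is the dual of $gV$, so (A1) also gives $\Hom_{H\cap gHg^{-1}}(V,gV)=0$ for $g\notin H$. We conclude by Theorem \ref{criterion} and Proposition \ref{decomposition}.
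\end{proof}

\section{An example}

We finish with a case in which Theorem \ref{criterion} applies although $\End_H(V)\neq K$. Let $p>2$ and $K=L=\mathbb{Q}_p$. Write $(a,b)$ for the matrix $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, and let
\begin{align*}
G&=\{(a,b)\mid a\in p^{\mathbb{Z}}(1+p\mathbb{Z}_p),\ b\in\mathbb{Q}_p\},\\
H_0&=\{(a,b)\mid a\in1+p\mathbb{Z}_p,\ b\in\mathbb{Z}_p\}.
\end{align*}
The centre of $G$ is trivial, so $H=H_0$. Let $\zeta$ be a primitive $p$th root of unity, and let $(a,b)\in H$ act on $V=\mathbb{Q}_p(\zeta)$ as multiplication by $\zeta^b$. This is an irreducible smooth representation of dimension $p-1$, with $\End_H(V)=\mathbb{Q}_p(\zeta)$.

\begin{prop}
For this $V$, the $G$-representation $\cind_H^GV$ is topologically irreducible.
\end{prop}
\begin{proof}
Let $g=(t,c)\notin H$, so that $g^{-1}(a,b)g=(a,t^{-1}(b+(a-1)c))$. Put $h=(1,t)$ if $|t|<1$, and $h=(1,1)$ if $|t|>1$. If $|t|=1$, then $|c|>1$, and we put $h=(1+t/c,0)$. In each case both $h$ and $g^{-1}hg$ lie in $H$, and one of them acts on $V$ trivially while the other acts as $\zeta$. Hence $h-1$ is zero on one of $V$ and $gV$, and invertible on the other. It follows that $\Hom_{H\cap gHg^{-1}}(V,gV)=0$, and Theorem \ref{criterion} applies.
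\end{proof}

\end{document}
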